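# Periodic waves of Hamiltonian conservation laws with viscosity: a trace index and a sharp instability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Zumbrun obtained a stability index and a long-wave criterion for periodic waves of viscous conservation laws. For certain symmetric models they deduced instability when the period increases with amplitude, and they asked what happens for general Hamiltonian profile equations. We answer this question for planar systems with constant viscosity. An exact formula for the sum of the reciprocal Bloch eigenvalues shows that a wave is unstable at every nonzero Floquet number whenever the derivative of its period with respect to amplitude is nonnegative. No symmetry or transversality is needed, and the formula has a long-wave version for quasi-Hamiltonian systems of any size. If the viscosity matrix is scalar, every planar Hamiltonian wave is unstable. For every other viscosity matrix, we construct a Hamiltonian flux with diffusively stable waves.

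## §1. Introduction

We consider systems
$$u_t+f(u)_x=Bu_{xx},\qquad u\in\mathbb R^n,\tag{1.1}$$
where $f\in C^2$ and $B$ is a constant real matrix whose eigenvalues have positive real part. A *wave* is a nonconstant periodic traveling wave $\bar u$, with minimal period $T$. After subtracting a multiple of $u$ from $f$, the wave is stationary and solves
$$u'=B^{-1}(f(u)+q)\tag{1.2}$$
for a constant $q$. The linearized operator is
$$Lw=B(w'-Kw)',\qquad K(x):=B^{-1}df(\bar u(x)).$$
Its spectrum is the union, over $k\in[-\pi,\pi]$, of the eigenvalues $\lambda_j(k)$ of the operators $L_k$ obtained by imposing $w(x+T)=e^{ik}w(x)$. The wave is *unstable* if some $\lambda_j(k)$ has positive real part.

The system is *planar Hamiltonian* if $n=2$ and
$$f=BJ\nabla H,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad H\in C^3(\mathbb R^2).\tag{1.3}$$
All its waves are stationary, since the profile equation at speed $s$ has constant divergence $-s\operatorname{tr}B^{-1}$. They come in nested families, in which we measure amplitude by the enclosed area $S$.

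The main result of Oh and Zumbrun [OZ.1] is a stability index, which they complement with a long-wave criterion. For (1.3), under nondegeneracy hypotheses, these give the necessary conditions
$$(dT/dS)\det\mathcal A\ge0,\qquad \operatorname{spec}\mathcal A\subset\mathbb R.\tag{1.4}$$
Here $\mathcal A$ is an averaged convection matrix, which is rarely computable. In the van der Waals model, symmetry makes $\mathcal A$ trace-free, so that $dT/dS>0$ implies instability. Oh and Zumbrun asked whether their conclusions extend to general planar Hamiltonian or vector quasi-Hamiltonian systems, and expected a negative answer.

Serre [Se] later identified the long-wave criterion with hyperbolicity of the Whitham system. Pogan, Scheel and Zumbrun [PSZ] removed the condition on the period for one-dimensional viscoelasticity, using its variational structure. Spectral stability has been shown to imply linear and nonlinear stability [OZ.2, JZ, JNRZ], and stable waves of $3\times3$ systems have been observed numerically [BJZ]. To our knowledge, the question for (1.3) has remained open.

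*Result 1: a trace index.* Call a wave *quasi-Hamiltonian* if:

- for $(u,q)$ near the wave, (1.2) has a $C^2$ first integral $H(u,q)$ with $d_uH\ne0$;
- the Floquet multiplier $1$ of $w'=Kw$ has algebraic multiplicity two.

The second condition follows from the first when $n=2$. The wave then belongs to a family parametrized by $E=H$ at fixed $q$. We set
$$\Lambda:=\frac{dT}{dE}\int_0^T d_uH(\bar u)\,B^{-1}\bar u\,dx,\qquad s_k:=4\sin^2(k/2).\tag{1.5}$$

**Theorem 1.1.** *(i) For a quasi-Hamiltonian wave, $\sum_j1/\lambda_j(k)=\Lambda/s_k+O(1/|k|)$ as $k\to0$. Hence $\Lambda>0$ implies instability.*

*(ii) If moreover $n=2$, then for every $k\neq0$*
$$\sum_j\frac1{\lambda_j(k)}=\frac{\Lambda}{4\sin^2(k/2)}.\tag{1.6}$$
*If $\Lambda\ge0$, every $L_k$ with $k\ne0$ has an eigenvalue of positive real part.*

*(iii) Every wave of (1.3) is quasi-Hamiltonian, with $\Lambda=\operatorname{tr}(B^{-1})\,S\,T\,dT/dS$. It is therefore unstable whenever $dT/dS\ge0$.*

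Thus the two factors of the index in (1.4) must *each* be negative for a stable wave. The second condition in (1.4) is then automatic.

*Result 2: scalar viscosity.*

**Theorem 1.2.** *If $B$ is a multiple of the identity, then for every wave of (1.3) and every $k\ne0$, the operator $L_k$ has at least two positive real eigenvalues, counted with multiplicity.*

*Result 3: stable waves.* As in [OZ.2, JZ], we use the following strong form of spectral stability. A wave is *diffusively stable* if:

- (D1) $\operatorname{spec}L\subset\{\operatorname{Re}\lambda<0\}\cup\{0\}$;
- (D2) $\operatorname{Re}\lambda_j(k)\le-ck^2$ for all $j,k$ and some $c>0$;
- (D3) zero is a semisimple eigenvalue of $L_0$ of multiplicity $n+1$, and the $n+1$ spectral curves through it have distinct slopes.

**Theorem 1.3.** *If the $2\times2$ matrix $B$ is not a multiple of the identity, there is a polynomial $H$ for which (1.1), (1.3) has a diffusively stable wave.*

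Together these give the following dichotomy.

**Corollary 1.4.** *All waves of all planar Hamiltonian systems with viscosity $B$ are unstable if and only if $B$ is a multiple of the identity.*

*Applications.* Corollary 4.1 shows that every wave of every planar Hamiltonian system with quadratic flux is unstable, for any $B$. In [OZ.1] this was proved in special regimes and otherwise supported by numerics for $B=I$.

*Discussion and open problems.* Trace formulas as stability tests go back to Krein; see [HOW]. A sideband criterion involving the derivative of the period was found for semilinear equations by Bridges and Mielke [BM]. Theorem 1.2 uses the standard relation between spectral flow and rotation [RS].

The waves of Theorem 1.3 lie near a heteroclinic cycle with reflex corners. Large-period limits are studied in [G.2, SS, YZ]. Here the essential spectrum of the fronts touches the origin, and we must determine on which side of the imaginary axis the small eigenvalues fall.

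Our statements concern spectral stability only. We do not determine the analogue of Corollary 1.4 for $n>2$, or the least possible degree of $H$ in Theorem 1.3.

**Plan of the paper.** Section 2 recalls the Evans function. Sections 3 and 4 prove the instability results. Section 5 constructs two stable fronts forming a cycle, and Section 6 shows that the periodic waves near this cycle are stable.

## §2. Preliminaries

From now on $q$ also denotes the flux variable $B(w'-Kw)$. The equation $Lw=\lambda w$ becomes
$$W'=\mathbb AW,\qquad W=\begin{pmatrix}w\\q\end{pmatrix},\qquad \mathbb A=\begin{pmatrix}K&B^{-1}\\ \lambda I&0\end{pmatrix}.\tag{2.1}$$
Let $M(\lambda)$ be the monodromy matrix, and write $\gamma=e^{ik}$. Gardner's Evans function is
$$D(k,\lambda)=\det(M(\lambda)-\gamma).$$
Its zeros in $\lambda$ are the $\lambda_j(k)$, with algebraic multiplicity [G.1].

**Lemma 2.1.** *There are $c,\lambda_*>0$, depending only on $B$ and a bound for $\|K\|_\infty$, with the following property. For $|\lambda|\ge\lambda_*$ and $\operatorname{Re}\lambda\ge-1$, (2.1) has no nonzero solution in $H^1(\mathbb R)$. If $K$ is $T$-periodic, it has no multiplier $e^{\mu T}$ with $|\operatorname{Re}\mu|\le c|\lambda|^{1/2}$.*

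**Proof.** Write the equation as $w=-B\partial(\lambda-B\partial^2)^{-1}Kw$. By parabolicity and homogeneity, $B\zeta(\lambda-B\zeta^2)^{-1}=O(|\lambda|^{-1/2})$ for $|\operatorname{Re}\zeta|\le c|\lambda|^{1/2}$. Parseval's identity, applied to $w$ or to the periodic function $e^{-\mu x}w$, gives $w=0$. ∎

**Lemma 2.2.** *Each $L_k$ has eigenvalues of negative real part. If $D(k,0)\ne0$, then*
$$\sum_j1/\lambda_j(k)=-\partial_\lambda D(k,0)/D(k,0),$$
*with absolute convergence.*

**Proof.** Rescaling $q$ by $|\lambda|^{1/2}$ gives $|D|\le Ce^{C|\lambda|^{1/2}}$. By Hadamard's theorem $D(k,\cdot)$ is a product of genus zero, which gives the formula.

Let $\lambda\to+\infty$. Since $\det M$ is independent of $\lambda$, Lemma 2.1 shows that some multiplier has modulus at least $e^{cT\sqrt\lambda}$, and that all multipliers stay away from the unit circle. So $D(k,\cdot)$ is not a polynomial, and has infinitely many zeros. Only finitely many of them lie in $\operatorname{Re}\lambda\ge0$. ∎

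## §3. The trace index

Let $G'=KG$, $G(0)=I$, and $\Psi=G(T)$. Put
$$U(x)=\int_0^xG,\qquad V(x)=\int_0^xG^{-1}B^{-1},\qquad X=\int_0^TV'U,\qquad Z=\int_0^TU'V.$$
Below, $U$ and $V$ stand for $U(T)$ and $V(T)$. Integration by parts gives $\operatorname{tr}X+\operatorname{tr}Z=\operatorname{tr}(VU)$.

Substituting $w=Gz$ in (2.1) gives $z'=G^{-1}B^{-1}q$ and $q'=\lambda Gz$. Hence
$$M(\lambda)=\begin{pmatrix}\Psi&\Psi V\\0&I\end{pmatrix}+\lambda\begin{pmatrix}\Psi X&*\\U&Z\end{pmatrix}+O(\lambda^2).\tag{3.1}$$
With $\mathcal R=(\Psi-\gamma)^{-1}\Psi$, Jacobi's formula gives
$$\frac{\partial_\lambda D(k,0)}{D(k,0)}=\operatorname{tr}(\mathcal RX)+\frac{\operatorname{tr}Z-\operatorname{tr}(\mathcal RVU)}{1-\gamma}.\tag{3.2}$$

**Proof of Theorem 1.1.** Let $\phi=\bar u'(0)$ and $\nu=d_uH(\bar u(0))$. Then
$$G\phi=\bar u',\qquad \nu G^{-1}=d_uH(\bar u),\qquad \Psi\phi=\phi,\qquad\nu\Psi=\nu,\qquad\nu\phi=0.$$
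We also have
$$U\phi=0,\qquad\nu V=0.\tag{3.3}$$
The first identity is periodicity of $\bar u$. The second follows by differentiating $H(u(T),q)=H(u(0),q)$ in $q$, with $u(0)$ fixed.

Let $\bar u_E$ be the family of periodic orbits and $\tilde\phi=\partial_E\bar u_E(0)$. Then $\nu\tilde\phi=1$ and $(\Psi-I)\tilde\phi=-T'(E)\phi$. So the spectral projection of $\Psi$ at $1$ has the form $\Pi=\phi\tilde\nu+\tilde\phi\nu$, and the associated nilpotent is $N=-T'(E)\phi\nu$.

Since $s_k=-(1-\gamma)^2/\gamma$,
$$\mathcal R=\frac{\Pi}{1-\gamma}+\frac N{s_k}+O(1)\qquad(k\to0).\tag{3.4}$$
By (3.3), $\operatorname{tr}(\Pi VU)=\operatorname{tr}(NVU)=0$, and
$$\operatorname{tr}(NX)=-T'(E)\int_0^Td_uH(\bar u)B^{-1}(\bar u-\bar u(0))\,dx=-\Lambda .$$
Now (3.2) and Lemma 2.2 give (i).

If $n=2$, then $\Pi=I$ and (3.4) holds without remainder for all $k\ne0$. Also $\operatorname{tr}X+\operatorname{tr}Z=\operatorname{tr}(\Pi VU)=0$. This proves (1.6). By Lemma 2.2, some terms of the sum have negative real part. If $\Lambda\ge0$, another term must have positive real part, which proves (ii).

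For (1.3), changing $q$ adds a linear function to $H$, so the wave is quasi-Hamiltonian. Absorb $q$ into $H$, so that $|\nabla H(\bar u)|=|\bar u'|$. By the divergence theorem, the integral in (1.5) equals $\pm S\operatorname{tr}B^{-1}$. By the coarea formula, $dS/dE=\pm T$. Both signs are that of the outward derivative of $H$, and (iii) follows. ∎

We record two more consequences for $n=2$. First, the last two rows of $M-I$ are divisible by $\lambda$. After this division, $(\phi,0)$ is in the kernel at $\lambda=0$. Therefore
$$\gamma^{-2}D(k,\lambda)=s_k^2-\Lambda s_k\lambda+O(\lambda^2),\qquad D(0,\lambda)=O(\lambda^3).\tag{3.5}$$
Second, $\nu$ annihilates both $\Psi-I$ and $\Psi V$. So $M(0)-I$ has rank at most one, and
$$\dim\ker L_0\ge3.\tag{3.6}$$

## §4. Scalar viscosity and quadratic fluxes

Write $R_\theta=e^{\theta J}$ for rotation by $\theta$.

**Proof of Theorem 1.2.** Rescale time so that $B=I$, and write $K=J\Sigma$ with $\Sigma$ symmetric. Fix $k\ne0$. The operator $\mathcal D=-J\partial$, with the boundary condition of $L_k$, is self-adjoint. Its eigenvalues are $\pm(k+2\pi j)/T$, $j\in\mathbb Z$, so it is invertible. Since $L_k=-\mathcal D(\mathcal D-\Sigma)$,
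$$\ker(L_k-\lambda)=\ker(\mathcal D+\lambda\mathcal D^{-1}-\Sigma).\tag{4.1}$$

Among bounded self-adjoint perturbations of $\mathcal D$, the spectral flow between two invertible operators is independent of the path. Write $\mathcal P\sim\mathcal P'$ if two such operators are joined by a path of invertible ones.

For large $\lambda>0$, the inequality $|d+\lambda/d|\ge2\sqrt\lambda$ for real $d\neq0$ gives
$$\mathcal D+\lambda\mathcal D^{-1}-\Sigma\ \sim\ \mathcal D+\lambda\mathcal D^{-1}\ \sim\ \mathcal D .$$

Next write $\bar u'=|\bar u'|R_{\theta(x)}e_1$. The orbit is a simple closed curve, so $\theta(T)-\theta(0)=\pm2\pi$. Since $\bar u''=K\bar u'$ and $\operatorname{tr}K=0$,
$$K=\theta'J+R_\theta\begin{pmatrix}p&h\\0&-p\end{pmatrix}R_{-\theta},\qquad p=(\log|\bar u'|)',$$
for some periodic $h$. Deform $(p,h,\theta)$ linearly to $(0,0,\pm2\pi x/T)$. Throughout the deformation $\int_0^Tp=0$, so the monodromy of $w'=Kw$ stays unipotent and never has the eigenvalue $\gamma$. Thus $\mathcal D-\Sigma\sim\mathcal D\mp2\pi/T$.

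Exactly two eigenvalues of $\mathcal D$, counted with multiplicity, lie in each of $(0,2\pi/T)$ and $(-2\pi/T,0)$. So the family in (4.1) has spectral flow $\pm2$ as $\lambda$ runs from $0$ to a large value. The dimensions of its kernels therefore sum to at least two. ∎

**Corollary 4.1.** *If $f$ in (1.3) is a polynomial of degree at most two, then for every $B$, every wave and every $k\ne0$, the operator $L_k$ has an eigenvalue of positive real part.*

**Proof.** A closed orbit of a quadratic system surrounds exactly one rest point [Co]. In the Hamiltonian case it therefore lies in the period annulus of a center. Coppel and Gavrilov [CG] proved that the period in such an annulus increases outward; for a linear system it is constant. Hence $dT/dS\ge0$, and Theorem 1.1 applies. ∎

## §5. Stable fronts

From now on $B$ is a nonscalar $2\times2$ matrix. Linear changes of coordinates preserve the class (1.3). Choose $e_1$ not an eigenvector of $B$, and $e_2=(B-b)e_1$ with $b=\frac12\operatorname{tr}B$. Then
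$$B=\begin{pmatrix}b&b'\\1&b\end{pmatrix},\qquad b>0,\quad\det B=b^2-b'>0 .$$
Define
$$g(q)=\det(e_1,B^{-1}q),\qquad\sigma=g(e_1)=-1/\det B,\qquad Q(l,r)=\tfrac12\big(g(l)r_2+g(r)l_2\big).$$
Because $\sigma\ne0$, the symmetric form $Q$ is nondegenerate and indefinite. This will allow us to curl both ends of a front without losing stability.

**Constant states.** Let $K_\theta=R_\theta\operatorname{diag}(-1,1)R_{-\theta}$, so that $-K_\theta=K_{\theta+\pi/2}$. The matrix $BK_\theta$ has eigenvalues $a_-<0<a_+$, with unit eigenvectors $l_\theta,r_\theta$ chosen continuously in $\theta$. Put
$$\varpi(\lambda)=|\operatorname{Re}\lambda|+|\lambda|^2 .$$

**Lemma 5.1.** *Let $K\equiv K_\theta$. Near $\lambda=0$, the matrix $\mathbb A$ has a basis of analytic eigenvectors $v_1,\dots,v_4$, real for real $\lambda$, with eigenvalues*
$$\mu_1=1+O(\lambda),\quad\mu_2=-\lambda/a_-+O(\lambda^2),\quad\mu_3=-\lambda/a_++O(\lambda^2),\quad\mu_4=-1+O(\lambda).$$
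*At $\lambda=0$ their $q$-components are $0,l_\theta,r_\theta,0$. For small $\lambda$ with $\operatorname{Re}\lambda\ge-|\lambda|^3$,*
$$\operatorname{Re}\mu_2\ge c\varpi,\qquad\operatorname{Re}\mu_3\le-c\varpi .\tag{5.1}$$
*For $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, the matrix $\mathbb A$ is hyperbolic, with two-dimensional unstable and stable spaces $\mathcal U,\mathcal S$. These extend to $\lambda=0$ as $\operatorname{span}(v_1,v_2)$ and $\operatorname{span}(v_3,v_4)$.*

**Proof.** The number $\mu$ is an eigenvalue of $\mathbb A$ exactly when $\lambda$ is an eigenvalue of $\mu^2B-\mu BK$. This matrix has determinant $(\mu^4-\mu^2)\det B$. For imaginary $\mu\ne0$ the determinant is positive and the trace has negative real part. Both eigenvalues then have negative real part, which proves hyperbolicity.

For small $\mu$ these eigenvalues are $-a_\pm\mu+d_\pm\mu^2+O(\mu^3)$. The trace and determinant give $d_++d_-=\operatorname{tr}B$ and $a_+d_-+a_-d_+=0$, so $d_\pm>0$. Inversion gives
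$$\mu=-\lambda/a_\pm+d_\pm\lambda^2/a_\pm^3+O(\lambda^3),$$
and hence (5.1). The corresponding eigenvectors are $((\mu/\lambda)q,q)$, with $q$ an eigenvector of $BK-\mu B$. The eigenvalues $\pm1$ at $\lambda=0$ are simple. The dimensions of $\mathcal U$ and $\mathcal S$ follow by connectedness. ∎

**Fronts and their Evans functions.** Let $u_\pm=\pm e_1/2$. A *front of type* $(\alpha,\beta)$ is a smooth function $H$ with $H(u_\pm)=0$, together with an orbit $\bar u$ of $u'=J\nabla H$ from $u_-$ to $u_+$, such that:

- $J\nabla H=-K_\alpha(u-u_-)$ near $u_-$, and $\bar u'$ points along $R_\alpha e_1$ for $x\ll0$;
- $J\nabla H=K_\beta(u-u_+)$ near $u_+$, and $\bar u'$ points along $R_\beta e_1$ for $x\gg0$.

We associate with it the weighted signed area
$$m=\tfrac12\operatorname{tr}(B^{-1})\int_{\mathbb R}\det(\bar u,\bar u')\,dx=-\int_{\mathbb R}\det(\bar u',B^{-1}\bar u)\,dx.\tag{5.2}$$
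The two expressions agree because $\det(v,B^{-1}w)+\det(B^{-1}v,w)=\operatorname{tr}(B^{-1})\det(v,w)$ and $u_-=-u_+$.

The Evans function $\mathcal E(\lambda)$ is the Wronskian of two solutions of (2.1) spanning $\mathcal U$ near $-\infty$ and two spanning $\mathcal S$ near $+\infty$. It is defined up to a nonvanishing analytic factor. It vanishes at $0$ because of the solution $(\bar u',0)$. We call the front *stable* if this zero is simple and is the only zero in $\operatorname{Re}\lambda\ge0$.

We next compute $\mathcal E'(0)$, following the method of Gardner and Zumbrun [GZ]. At $\lambda=0$, a solution of (2.1) has constant $q$, and $\psi=\det(\bar u',w)$ satisfies $\psi'=\det(\bar u',B^{-1}q)$. Thus $(\psi(+\infty),q)$ are linear coordinates on the space of solutions modulo $(\bar u',0)$.

Let $F^-$ and $F^+$ be analytic families of solutions, parallel to $v_1$ near $-\infty$ and to $v_4$ near $+\infty$ respectively, and equal to $(\bar u',0)$ at $\lambda=0$. Put $Y=(F^--F^+)/\lambda$. At $\lambda=0$, the function $\partial_\lambda F^\pm$ decays at $\pm\infty$, has $q$-component $\bar u-u_\pm$, and satisfies the same equation for $\psi$. Integrating this equation gives the coordinates
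$$\begin{aligned}
&(\sigma/2-m,\ e_1)&&\text{for }Y,\\
&(g(q),\ q)&&\text{for a solution bounded at }-\infty,\\
&(0,\ q)&&\text{for a solution bounded at }+\infty.
\end{aligned}\tag{5.3}$$

Let $W^-$ and $W^+$ be solutions of the last two kinds, with $q=l$ and $q=r$. We have $g(l)r_2-g(r)l_2=\sigma\det(l,r)$. Hence, at $\lambda=0$,
$$\det(F^-,Y,W^-,W^+)=c_0\,\Delta(l,r),\qquad\Delta(l,r):=Q(l,r)+m\det(l,r),\tag{5.4}$$
with $c_0\ne0$ independent of $l$ and $r$. The negative eigendirection of $-BK_\alpha$ is $r_\alpha$. So $\mathcal E'(0)$ is a nonzero multiple of $\Delta(r_\alpha,r_\beta)$.

**Lemma 5.2.** *There is a continuous path $(\alpha,\beta)$ from $(0,0)$ to $(-5\pi/4,5\pi/4)$ along which $\alpha$ decreases, $\beta$ increases, and $Q(r_\alpha,r_\beta)>0$. It begins with the segment from $(0,0)$ to $(-\pi/4,\pi/4)$.*

**Proof.** The vector $r=r_\theta$ satisfies $K_\theta r=a_+B^{-1}r$. Since $K_\theta$ is a reflection,
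$$\arg r+\arg B^{-1}r\equiv2\theta+\pi\pmod{2\pi}.$$
The left side increases strictly with $\arg r$, and gains $2\pi$ when $\arg r$ gains $\pi$. So $\arg r_\theta$ increases strictly, and gains $\pi$ when $\theta$ does.

For $|\theta|\le\pi/4$ we have $(K_\theta)_{11}=-\cos2\theta\le0$. If $r_2=0$, then $K_\theta e_1=a_+B^{-1}e_1$. If $g(r)=0$, then $Be_1=a_+K_\theta e_1$. Comparing first components excludes both cases. So $Q(r,r)=g(r)r_2$ does not vanish for $|\theta|\le\pi/4$. It is positive, because $r_2=a_+g(r)$ at $\theta=0$.

Choose positively oriented linear coordinates in which $Q=\operatorname{diag}(1,-1)$, and let $\vartheta(\theta)$ be the polar angle of $r_\theta$ in these coordinates. Then $\vartheta$ is increasing, $\vartheta(\theta+\pi)=\vartheta(\theta)+\pi$, and we may assume $|\vartheta(\theta)|<\pi/4$ for $|\theta|\le\pi/4$.

Now $Q(r_\alpha,r_\beta)$ has the sign of $\cos(\vartheta(\alpha)+\vartheta(\beta))$, which is positive on the initial segment. Continue the path by keeping $\vartheta(\alpha)+\vartheta(\beta)$ constant. ∎

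**Lemma 5.3.** *There is a stable front of type $(0,0)$, with $\|K\|_\infty\le1$, whose orbit is the segment from $u_-$ to $u_+$.*

**Proof.** First take $K=\operatorname{sgn}(x)K_0$ and $\bar u'=\frac12e^{-|x|}e_1$. The derivation of (5.4) applies, and $\Delta=Q(r_0,r_0)>0$. So the zero at the origin is simple.

Suppose there is a decaying solution with $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$. By the symmetry $(w,q)(x)\mapsto(w,-q)(-x)$, there is one with $w(0)=0$ or $q(0)=0$. Call this component $v$. It is not identically zero on $x>0$, where it solves
$$v''-K_0v'=\lambda B^{-1}v .$$

It is also annihilated by $(\partial-\mu_3)(\partial-\mu_4)$, where $\mu_3,\mu_4$ are the stable eigenvalues of $\mathbb A$. So $v=y(x)v_0$, where $v_0\neq0$ and the scalar $y$ solves
$$y''=(\mu_3+\mu_4)y'-\mu_3\mu_4y,\qquad y(0)=0,\quad y'(0)=1.$$
Since $y$ and $y'$ are linearly independent,
$$K_0v_0=(\mu_3+\mu_4)v_0,\qquad\lambda B^{-1}v_0=-\mu_3\mu_4v_0 .$$
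The first equation forces $v_0\parallel e_1$. The second then contradicts the choice of $e_1$.

Now take $H=-u_2\varphi(u_1)$, where $\varphi$ is smooth, even, concave, and equal to $\frac12-|u_1|$ for $|u_1|\ge\epsilon$. Along the segment, $K=-\varphi'(\bar u_1)K_0$. This differs from $\operatorname{sgn}(x)K_0$ only on an interval of length $O(\epsilon)$.

As $\epsilon\to0$, the Evans functions converge uniformly near the half-disc $\{|\lambda|\le\lambda_*,\ \operatorname{Re}\lambda\ge0\}$, and they all vanish at $0$. By Hurwitz's theorem and Lemma 2.1, the front is stable for small $\epsilon$. ∎

**Twists.** Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. The *twist* at $u_\pm$ with angle $\theta$ and radius $\rho<1$ is the area-preserving diffeomorphism
$$\Phi(u_\pm+v)=u_\pm+R_{\theta\chi(\log(\rho/|v|))}\,v .$$
It turns a front $(H,\bar u)$ into the front $(H\circ\Phi^{-1},\Phi(\bar u))$, adding $\theta$ to $\beta$ or to $\alpha$.

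In polar coordinates $(\tau,\vartheta)$ about $u_\pm$, we have $\int\det(\bar u,\bar u')=\int\tau^2\,d\vartheta$. Fix a cutoff $\chi_0$ as above with $\int e^{-2y}\chi_0'(y)\,dy=0$. Twists of small radius built with $\chi_0$ then leave $m$ unchanged.

**Lemma 5.4.** *For each $\Delta_0>0$ there is $\theta_0>0$ with the following property. Suppose a stable front has $\|K\|_\infty\le2$, $|m|\le1$ and $\Delta(r_\alpha,r_\beta)\ge\Delta_0$. Then a $\chi_0$-twist at either end, of angle $|\theta|\le\theta_0$ and sufficiently small radius, produces a stable front with $\|K\|_\infty\le2$.*

The radius may depend on the front, but $\theta_0$ does not.

**Proof.** By the symmetry $\bar u(x)\mapsto-\bar u(-x)$, it suffices to treat $u_+$. Suppose $K=K_\beta$ for $x\ge x_+$.

The new coefficient agrees with $K$ up to a point $x_++\ell$, where $\ell\to\infty$ as the radius tends to zero. It equals $K_{\beta+\theta}$ beyond $x_++\ell+1$. In between, $d\Phi(\bar u(x))$ depends only on $\beta$, $\theta$ and $x-x_+-\ell$. So does the new coefficient, which is $K_\beta+O(\theta)$ there. By Lemma 2.1 we need only consider the fixed half-disc $|\lambda|\le\lambda_*$, $\operatorname{Re}\lambda\ge0$.

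Let $\mathbb A,\mathcal U,\mathcal S,v_j$ refer to $K_\beta$. At $x_++\ell$, the new stable space is the graph of a map $\mathcal G(\lambda):\mathcal S\to\mathcal U$. This map is independent of $\ell$, and $|\mathcal G|\le C_1|\theta|$ with $C_1$ depending only on $B$ and $\chi_0$. The derivative of the new profile decays, so $\mathcal G(0)v_4(0)=0$. At $x_+$, the new stable space is the graph of
$$\mathcal G_\ell=e^{-\ell\mathbb A}\mathcal Ge^{\ell\mathbb A}.$$

For small $\lambda$ in the half-disc, Lemma 5.1 gives
$$\mathcal G_\ell v_4=O(\lambda e^{-\ell/2}),\qquad\mathcal G_\ell v_3=\zeta v_2+O(e^{-\ell/2}),\qquad|\zeta|\le C_2|\theta|,$$
where $C_2$ is also independent of the front. By (5.4), the new Evans function is a nonzero multiple of
$$\lambda\big[\Delta(r_\alpha,r_\beta+\zeta l_\beta)+O(\lambda)+O(e^{-\ell/2})\big].$$
The constants in the remainders depend on the old front, but not on $\ell$.

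Choose $\theta_0$ so that the first term has modulus at least $\Delta_0/2$. Then, for some $\delta>0$ and all large $\ell$, the bracket is bounded away from zero on $|\lambda|\le\delta$. On $\delta\le|\lambda|\le\lambda_*$ we have $\mathcal G_\ell\to0$ uniformly. There the new Evans function converges to the old one, which has no zeros. ∎

Put
$$K_*=K_{\pi/4}=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad e^s=R_{\pi/4}e_1,\qquad e^u=R_{3\pi/4}e_1 .$$

**Proposition 5.5.** *There is a smooth $H$, with $H(u_\pm+y_1e^s+y_2e^u)=y_1y_2$ for small $y$, which has a heteroclinic cycle $\Gamma_1\cup(-\Gamma_2)$. Here $\Gamma_1$ and $\Gamma_2$ are stable fronts with the same $m>0$. Both connections leave along the positive $y_2$-axis and arrive along the positive $y_1$-axis.*

**Proof.** Let $3\Delta_0$ be the minimum of $Q(r_\alpha,r_\beta)$ on the path of Lemma 5.2.

Twist the front of Lemma 5.3 by $\theta_1$ at $u_+$ and by $-\theta_1$ at $u_-$. For these two twists use radius $3/4$ and a monotone cutoff that is positive on $(0,\infty)$. For small $\theta_1>0$, the result is stable by continuity of the Evans function, and $\|K\|_\infty\le2$. Its orbit lies in the open lower half-plane, and $0<m\le\min(1,\Delta_0)$. Fix two small discs of equal radius about $u_\pm$ in which this orbit is straight.

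Approximate the rest of the path by a finite monotone staircase through $(-\pi/4,\pi/4)$. Take it so fine that $Q\ge2\Delta_0$ at each corner, and that each step $\theta$ satisfies $|\theta|\le\theta_0$ and $|\theta|\max|\chi_0|\le\theta_1/2$.

Apply Lemma 5.4 at each step, with the twist supported inside the fixed discs and where the current orbit is straight. This gives stable fronts $\Gamma_2$ of type $(-\pi/4,\pi/4)$ and $\Gamma_1$ of type $(-5\pi/4,5\pi/4)$, with the same $m$. All four end matrices equal $K_*$.

The orbits $\Gamma_1$ and $-\Gamma_2$ are disjoint. Outside the discs they lie in opposite open half-planes. Inside, their polar angles lie in the following intervals, which are disjoint modulo $2\pi$:

| | $\Gamma_1$ | $-\Gamma_2$ |
|---|---|---|
| about $u_+$ | $(\pi,\ 9\pi/4+\theta_1)$ | $(3\pi/4-\theta_1,\ \pi)$ |
| about $u_-$ | $(-5\pi/4-\theta_1,\ 0)$ | $(0,\ \pi/4+\theta_1)$ |

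Their Hamiltonians $H_1(u)$ and $H_2(-u)$ both equal $y_1y_2$ near $u_\pm$. A partition of unity gives one function $H$ agreeing with each of them near its orbit. The directions of departure and arrival follow from the types. ∎

## §6. Stable periodic waves

Take $H$ from Proposition 5.5 and fix a small $\rho>0$. For small $E>0$, the level set $H=E$ contains a closed orbit near the cycle. It passes each saddle, from $y_1=\rho$ to $y_2=\rho$, in an $x$-interval of length
$$\ell=\log(\rho^2/E).$$
The remaining transit times are smooth up to $E=0$, so $dT/dE=-2/E+O(1)$. By (5.2), the integral in (1.5) tends to $2m$. Hence
$$c_1:=-E\Lambda\longrightarrow4m\qquad(E\to0).$$

By (3.5), we can write exactly
$$E^2\gamma^{-2}D=\lambda^2\big(\eta^2+c_1\eta+\tilde h(k,\lambda)\big),\qquad\eta:=Es_k/\lambda,\qquad\tilde h(0,0)=0.\tag{6.1}$$
Here $\tilde h$ is a Laurent polynomial of degree at most two in $\gamma$. Its coefficients are entire in $\lambda$ and real for real $\lambda$.

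Let $\mathbb A,\mu_j,v_j,a_\pm,l,r$ now refer to $K_*$. The monodromy matrix is
$$M=e^{\ell\mathbb A}\mathcal T_2\,e^{\ell\mathbb A}\mathcal T_1,$$
where $\mathcal T_j(\lambda,E)$ is smooth up to $E=0$ and equals there the transfer matrix across the front $\Gamma_j$. We use the expansion
$$\gamma^{-2}D=\sum_{i=0}^4(-\gamma)^{2-i}\operatorname{tr}\wedge^iM.\tag{6.2}$$

**Lemma 6.1.** *For each $\delta>0$ and all large $\ell$, $D$ has no zeros with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\delta$.*

**Proof.** By Lemma 2.1 we may assume $|\lambda|\le\lambda_*$. Let $t$ be the trace of $\mathbb A$ on $\mathcal U$. Then $e^{-\ell t}\wedge^ie^{\ell\mathbb A}$ tends uniformly to zero for $i\ne2$, and to the spectral projection onto $\wedge^2\mathcal U$ for $i=2$. So
$$e^{-2\ell t}\gamma^{-2}D\longrightarrow\prod_{j=1,2}\det\big(\Pi_{\mathcal U}\mathcal T_j(\lambda,0)|_{\mathcal U}\big),$$
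where $\Pi_{\mathcal U}$ projects along $\mathcal S$. The limit does not vanish, since both fronts are stable. ∎

**Small $\lambda$ behavior.** Write $e_1=e^l\,l+e^r\,r$ with scalars $e^l,e^r$, and set
$$b_1=-\tfrac12e^rg(r),\qquad b_2=\tfrac12e^lg(l).$$
The identities $g(e_1)=\sigma$ and $g(BK_*e_1)=-1$ give
$$b_2-b_1=\frac\sigma2,\qquad2b_1=\frac{1+\sigma a_-}{a_+-a_-},\qquad2b_2=\frac{1+\sigma a_+}{a_+-a_-}.$$
The first numerator is positive, since $\sigma$ and $a_-$ are negative. The product of the numerators is $\det(I+\sigma BK_*)=b^2/\det B>0$. Hence $b_1,b_2>0$.

Define
$$p(z_1,z_2)=m(1-z_1)(1-z_2)+b_1(1-z_1)(1+z_2)+b_2(1+z_1)(1-z_2).$$
Its only zero in the closed unit bidisc is $(1,1)$. This is immediate if some $z_j=1$. Otherwise $p/((1-z_1)(1-z_2))$ has real part at least $m$.

We evaluate $p$ at
$$z_1=e^{ik/2-\mu_2\ell},\qquad z_2=e^{-ik/2+\mu_3\ell},$$
and put $P=e^{2(\mu_1+\mu_2-1)\ell}$.

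**Lemma 6.2.** *Let $\lambda$ be small, with $\operatorname{Re}\lambda\ge-|\lambda|^3$ or $|\lambda|\le1/\ell$. Then, uniformly,*
$$E^2\gamma^{-2}D=P\,\big[\lambda^2h(z_1,z_2,\lambda)+O(e^{-\ell/2})\big].\tag{6.3}$$
*Here $h$ is a polynomial in $z_1^2,z_1z_2,z_2^2$. Its coefficients are analytic in $\lambda$, real for real $\lambda$, and independent of $\ell$. Moreover*
$$h(z_1,z_2,0)=p(z_1,z_2)\,p(-z_1,-z_2).$$

**Proof.** In the basis $v_j$,
$$\operatorname{tr}\wedge^iM=\sum_{|I|=|I'|=i}e^{(\mu_I+\mu_{I'})\ell}(\mathcal T_2)_{II'}(\mathcal T_1)_{I'I},$$
where the subscripts denote minors and $\mu_I=\sum_{j\in I}\mu_j$.

In the stated region $z_1$ and $z_2$ are bounded, while $e^{-\mu_1\ell}$ and $e^{\mu_4\ell}$ are $O(e^{-\ell/2})$. Up to the error in (6.3), we may therefore keep only index sets that contain $1$ and not $4$, and set $E=0$ in $\mathcal T_j$.

At the entrance and exit of a front we have $\bar u'=\rho e^u$ and $\bar u'=-\rho e^s$. Normalize $v_1(0)=(e^u,0)$. At $\lambda=0$, a solution equal to $\sum t_jv_j$ at the exit has $\psi(+\infty)=-\rho t_1$ and $q=t_2l+t_3r$. Also $\rho\mathcal T_1v_1=F^++\lambda Y$, with $F^+\parallel v_4$.

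By (5.3), the upper left $3\times3$ block of $\mathcal T_1$ is therefore
$$\begin{pmatrix}1/\rho&0\\0&I\end{pmatrix}\left[\begin{pmatrix}m-\sigma/2&-g\\e_1&I\end{pmatrix}+O(\lambda)\right]\begin{pmatrix}\lambda/\rho&0\\0&I\end{pmatrix},$$
with $e_1$ and $g$ written in the basis $l,r$. For $\mathcal T_2$, both $e_1$ and $g$ change sign. This does not affect the retained minors at leading order.

After division by $\lambda/\rho^2$, these minors have the following values at $\lambda=0$:

- in size one, $n_1=m+b_1-b_2$;
- in size two, the matrix $(m-\sigma/2)I+e_1g$, whose diagonal entries are $n_\pm=m\pm(b_1+b_2)$ and whose off-diagonal entries have product $-4b_1b_2$;
- in size three, $n_3=m-b_1+b_2$.

Since $E^2=\rho^4e^{-2\ell}$, (6.2) gives (6.3) with
$$\begin{aligned}h(z_1,z_2,0)&=n_+^2-8b_1b_2z_1z_2+n_-^2z_1^2z_2^2-n_1^2z_1^2-n_3^2z_2^2\\&=(n_++n_-z_1z_2)^2-(n_1z_1+n_3z_2)^2 .\end{aligned}$$
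This is the stated product. ∎

The error in (6.3) is too large when $\lambda$ is exponentially small. We improve it using the exact form (6.1).

Let $\varrho=\tilde h-Ph$. Comparing (6.1) and (6.3) gives $\varrho=O(\ell^2e^{-\ell/2})$ on $|\lambda|=1/\ell$. Also $\varrho(0,0)=0$, and $\varrho$ is a Laurent polynomial of bounded degree in $\gamma$ whose coefficients are real for real $\lambda$. Cauchy's estimates give, for $|\lambda|\le1/(2\ell)$,
$$\varrho=i\varrho_1k+\varrho_2\lambda+O\big(e^{-\ell/4}(k^2+|\lambda|^2)\big),\qquad\varrho_j\in\mathbb R,\quad\varrho_j=O(e^{-\ell/4}).\tag{6.4}$$

Direct substitution gives
$$h(e^{ik/2},e^{-ik/2},0)=(m^2+\sigma^2/4)\,s_k+2im\sigma\sin k,\tag{6.5}$$
and, for large $\ell$,
$$c_2:=\partial_\lambda\tilde h(0,0)=8m\ell\Big(\frac{b_1}{|a_-|}+\frac{b_2}{a_+}\Big)+O(1)>0.\tag{6.6}$$

**Proposition 6.3.** *There is $\delta>0$ such that, for all large $\ell$, $D$ has no zeros with $0<|\lambda|\le\delta$ and $\operatorname{Re}\lambda\ge-|\lambda|^3$.*

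**Proof.** Suppose there is a sequence of such zeros with $\ell\to\infty$ and $\lambda\to0$. By (5.1), $|z_j|\le1$. Also $\operatorname{Re}\eta\ge-Es_k|\lambda|$. After passing to a subsequence, one of three cases holds.

*Case 1: $\ell|\lambda|=o(|k|)$.* Taylor expansion in $\lambda$ and (6.4) give
$$\tilde h=h(e^{ik/2},e^{-ik/2},0)+i\varrho_1k+c_2\lambda+o(k^2).$$
By (6.5), (6.6) and $\sin^2k\le s_k$,
$$\operatorname{Re}\tilde h\ge\big(m^2+\sigma^2/4-o(1)\big)s_k,\qquad(\operatorname{Im}\tilde h)^2\le\big(4m^2\sigma^2+o(1)\big)s_k .$$
On the other hand, $\tilde h=-\eta^2-c_1\eta$ gives
$$\operatorname{Re}\tilde h\le(\operatorname{Im}\eta)^2+o(s_k),\qquad|\operatorname{Im}\tilde h|\ge(4m-o(1))\,|\operatorname{Im}\eta| .$$
Together these imply $m^2+\sigma^2/4\le\sigma^2/4$, a contradiction.

For the other two cases put $\Xi=p(-z_1,-z_2)(1+z_1)(1+z_2)$, which equals $16m$ at $(1,1)$. We show that each of them leads to
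$$(z_1,z_2)\to(1,1),\qquad h/\Xi+\varepsilon=0,\qquad\varepsilon=O(\lambda),\qquad\operatorname{Re}\varepsilon\ge-C\varpi .\tag{6.7}$$

*Case 2: $|\lambda|\ge e^{-\ell/8}$.* By (6.3), $h=O(|\lambda|^2)$. Hence $(z_1,z_2)\to\pm(1,1)$ along a subsequence. Since $h$ is even in $(z_1,z_2)$, we may change the sign of both variables and obtain (6.7).

*Case 3: $|\lambda|<e^{-\ell/8}$ and $k=O(\ell|\lambda|)$.* Here $(z_1,z_2)\to(1,1)$ and $P\Xi=16m+O(\ell|\lambda|)$. By the definition of $\eta$ and (6.4),
$$\eta=O(E\ell^2|\lambda|),\quad\operatorname{Re}\eta\ge-|\lambda|^2,\quad\varrho=O(\ell e^{-\ell/4}|\lambda|),\quad\operatorname{Re}\varrho=O(\varpi).$$
So (6.7) holds with $\varepsilon=(\eta^2+c_1\eta+\varrho)/(P\Xi)$.

It remains to exclude (6.7). Put
$$X_j=\frac{1-z_j}{1+z_j},\qquad Z_\pm=b_1X_1\pm b_2X_2 .$$
These tend to zero. The equation in (6.7) reads
$$Z_++mX_1X_2+\kappa\lambda+\varepsilon=O\big(|\lambda|(|Z_+|+|Z_-|+|\lambda|)\big),\tag{6.8}$$
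with a fixed real constant $\kappa$. In particular $|Z_+|\le C(|\lambda|+|Z_-|^2)$.

By (5.1) and $|z_j|\to1$,
$$\operatorname{Re}X_j=\frac{1-|z_j|^2}{|1+z_j|^2}\ge c\,\ell\varpi .$$
Thus $|\operatorname{Re}Z_-|\le\operatorname{Re}Z_+$, and
$$4b_1b_2\operatorname{Re}(X_1X_2)=\operatorname{Re}(Z_+^2-Z_-^2)\ge|Z_-|^2-3|Z_+|^2 .$$
The real part of (6.8) now gives
$$c\,\ell\varpi+c|Z_-|^2\le C\big(\varpi+|Z_+|^2+|\lambda||Z_-|\big)\le C'\varpi+\tfrac c2|Z_-|^2 .$$
This is impossible, since $\varpi>0$ and $\ell\to\infty$. ∎

**Proof of Theorem 1.3.** Fix $\ell$ large. Lemma 6.1 and Proposition 6.3 give (D1). By (3.5), zero is an eigenvalue only for $k=0$. Its algebraic multiplicity is three by (6.6), and it is semisimple by (3.6).

The lowest-order part of (6.1) at the origin is
$$\lambda\,(c_1Ek^2+ic_3k\lambda+c_2\lambda^2),\qquad c_3\in\mathbb R .$$
Put $\lambda=i\omega k$ and divide (6.1) by $ik^3$. At $k=0$ we obtain $\omega(c_1E-c_3\omega-c_2\omega^2)$, which has three simple real roots $\omega_-<\omega_0=0<\omega_+$.

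The implicit function theorem gives three analytic spectral curves with slopes $i\omega_j$, which proves (D3). They satisfy $\lambda_j(-k)=\overline{\lambda_j(k)}$, so
$$\operatorname{Re}\lambda_j(k)=-\delta_jk^2+O(k^4).$$
From (6.1), $\delta_0=E/c_1>0$. If $\delta_\pm\le0$, then $\operatorname{Re}\lambda_\pm(k)\ge-|\lambda_\pm(k)|^3$ for small $k\ne0$, contrary to Proposition 6.3. Hence all three $\delta_j$ are positive. Compactness and Lemma 2.1 now give (D2).

Finally, approximate $H$ by a polynomial in $C^3$ near the orbit. The closed level curve persists, and $D$ changes by an arbitrarily small amount on compact sets. The identities (3.5) and (3.6) hold for the new wave as well.

Consequently the new Evans function still has the form (6.1) with $c_1,c_2>0$. The three curves persist, with distinct real $\omega_j$ and positive $\delta_j$. The rest of the spectrum stays in the open left half-plane by continuity and Lemma 2.1. So the new wave is diffusively stable. ∎
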